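\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Rational metrics and dimension]{Rational metrics,\\ zero-dimensional groups and\\ complete spaces of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete metric space of covering dimension one in which every distance is a dyadic rational is constructed in ZFC. It is isometric to a closed subset of a metric abelian group $G$ with $\ind G=0$. This disproves a conjecture of Sipacheva [\textit{Nonequality of dimensions for metric groups}, 2006]. The converse of a theorem of Broughan follows as well: all metric spaces with distances in a given set $S\ni 0$ are ultrametrizable if and only if $S$ is dense in no interval $[0,\varepsilon]$.
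\end{abstract}
\maketitle

In \cite{roy} Roy constructed a complete metric space $X$ with $\ind X=0$ and $\dim X=1$. Further metrizable spaces with noncoinciding dimensions were found by Kulesza \cite{kul1,kul2} and Mr\'owka \cite{mrowka}, among others. In these examples the small clopen sets are produced by a special construction. The simplest way for a metric space to have a clopen base is to have only rational distances, since then all balls of irrational radius are clopen. It is natural to ask whether this stronger property forces $\dim X=0$. The influence of the range of a metric on dimension was studied by Broughan \cite{br1,br2}; see Ishiki \cite{ishiki} for more recent work. Broughan proved that $\dim X=0$ whenever the set of distances is dense in no neighbourhood of $0$ in $[0,\infty)$. Rational-valued metrics are the first case which his theorem leaves open.

A closely related question arose for topological groups. Sipacheva \cite{sip} embedded a space of Mr\'owka in a metrizable group $G$ with $\ind G=0$, and so obtained a metrizable group with $\ind G\ne\dim G$. She also proved that one of Kulesza's spaces, which is completely metrizable, embeds in no such group. This led her to conjecture that a completely metrizable space which embeds in a metrizable group $G$ with $\ind G=0$ must have covering dimension zero; see \cite[Problem~3]{sip} and the discussion preceding it. Every space with a rational-valued metric embeds in such a group (Proposition~\ref{pro:span}). Hence Kulesza's space admits no rational-valued metric, and the conjecture would imply that all complete metric spaces with rational distances are ultrametrizable.

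We answer both questions in the negative. Our main result (Theorem~\ref{thm:main}) gives a complete metric space of covering dimension one whose distances are dyadic rationals. No axioms beyond ZFC are used. The weight of the space can be $(2^{\aleph_1})^+$, and it can be $\aleph_2$ if $2^{\aleph_1}=\aleph_2$. We deduce that Sipacheva's conjecture is false (Theorem~\ref{thm:group}) and that Broughan's condition is necessary as well as sufficient (Theorem~\ref{thm:range}).

The general plan comes from Roy and Kulesza. The points are infinite words, certain limit points are coded by the tails of words, and an induction along the tree of words shows that every clopen set contains or misses a `full' set. The use of stationary sets for this purpose is found in \cite{kul2}. In our setting the inductive step has to be compatible with a rational-valued metric. We base it on a zero-one law for a space of dyadic-valued functions with the supremum norm (Section~2), whose proof begins with a variant of Erd\H{o}s's argument \cite{erdos}. Copies of this function space are placed along the rows and columns of a square in an almost disjoint way (Section~3). Almost disjointness makes the infima defining the metric attained, and hence rational (Section~4). The dimension is computed in Section~5, and the consequences are drawn in Section~6.

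\section{Preliminaries}

We write $\N$ for the set of nonnegative integers, $\bar\N=\N\cup\{\infty\}$, and $\D$ for the set of dyadic rationals in $[0,1]$. The indicator function of a set $N$ is $\one_N$. A \textit{word} over a set $\Sigma$ is a finite or infinite sequence $x=(x_0,x_1,\ldots)$ of its elements. We put $x|k=(x_0,\ldots,x_{k-1})$ and denote concatenation by juxtaposition. The set $\Sigma^\omega$ of infinite words carries the product of the discrete topologies, which is ultrametrizable. Convergence in this topology is called \textit{coordinatewise}.

We use the following classical facts.

\begin{Lem}[see {\cite[Chapter~4]{eng}} and \cite{groot}]\label{lem:dim}
Let $Y$ be a metrizable space.
\begin{enumerate}[\upshape(D1)]
\item $\dim Y=\Ind Y$, and $\dim Z\le\dim Y$ for every $Z\subset Y$.
\item Each of the following is equivalent to $\dim Y\le0$: any two disjoint closed sets are separated by a clopen set; $Y$ has a $\sigma$-discrete clopen base; $Y$ is ultrametrizable.
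\item If $Y$ is a countable union of closed sets of dimension at most $0$, then $\dim Y\le0$.
\item If $Y$ is the union of two subspaces of dimension at most $0$, then $\dim Y\le1$.
\end{enumerate}
\end{Lem}

Throughout the paper $\kappa$ is a regular cardinal with $\kappa^{\aleph_1}=\kappa$, for instance $\kappa=(2^{\aleph_1})^+$. Since $\kappa\ge\aleph_2$, the set
\[
W=\{\mu<\kappa:\ \operatorname{cf}\mu=\omega_1\}
\]
is stationary in $\kappa$. By Solovay's theorem \cite[Theorem~8.10]{jech}, $W$ is the union of $\kappa$ pairwise disjoint stationary sets.

\section{Tame colourings}

Let $C$ be the Cantor set. Fix a set $P\subset C$ of cardinality $\aleph_1$ which contains no homeomorphic copy of $C$; any subset of this cardinality of a Bernstein set will do. Let $R$ be the set of all locally constant functions $C\to\D$. This set is countable. For $z\in R$, $\alpha\in P$ and $t\in\D$, let $z[\alpha,t]\colon P\to\D$ be equal to $t$ at $\alpha$ and to $z$ at all other points of $P$. Put
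\[
E=\{z[\alpha,t]:\ z\in R,\ \alpha\in P,\ t\in\D\},\qquad e_\alpha=0[\alpha,1].
\]
Then $E$ has cardinality $\aleph_1$ and contains the zero function. In this section and the next two, $\|\cdot\|$ is the supremum norm on $P$.

\begin{Def}
A sequence in $E$ is \textit{admissible} if it converges uniformly to a function with values in $\D$. The set of limits of admissible sequences is denoted by $\bar E$.

A family $(u_n)_{n\in\bar\N}$ of pairwise distinct elements of $\bar E$ is \textit{fast} if $u_n\in E$ and $\|u_n-u_\infty\|\le2^{-n-2}$ for all $n\in\N$.

A colouring $F\colon E\to\{0,1\}$ is \textit{tame} if, for every fast family, the sequence $(F(u_n))_{n\in\N}$ is eventually constant, and its eventual value is $F(u_\infty)$ in case $u_\infty\in E$.
\end{Def}

\begin{Lem}\label{lem:adm}
A tame colouring $F$ is eventually constant along every admissible sequence.
\end{Lem}

\begin{proof}
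Suppose that both colours occur infinitely often along an admissible sequence with limit $u$. If $u\in E$, the terms whose colour is not $F(u)$ are different from $u$. So some subsequence of them forms, together with $u$, a fast family. If $u\notin E$, all terms are different from $u$, and we can extract a fast family with alternating colours. In both cases $F$ is not tame.
\end{proof}

The next lemma allows us to change the values of a function near $\alpha$, keeping its value at $\alpha$ and its colour. As in \cite{erdos}, the change is made in small steps, each of which is nearly as long as possible.

\begin{Lem}\label{lem:move}
Let $F$ be tame, $z\in R$, $\alpha\in P$, $s,t\in\D$, and let $N$ be a neighbourhood of $\alpha$ in $C$. There is $z'\in R$ such that
\begin{enumerate}[\upshape(i)]
\item $z'(\alpha)=s$, $z'=z$ outside $N$, and $|z'-z|\le|s-z(\alpha)|$ on $C$;
\item $F(z'[\alpha,s])=F(z[\alpha,s])$ and $F(z'[\alpha,t])=F(z[\alpha,t])$.
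\end{enumerate}
\end{Lem}

\begin{proof}
We assume that $s\ge z(\alpha)$; in the other case one reverses the signs. Choose a clopen base $N_0\supset N_1\supset\ldots$ at $\alpha$ such that $N_0\subset N$ and $z$ is constant on $N_0$. For $y\in R$ put
\[
G(y)=\bigl(F(y[\alpha,s]),F(y[\alpha,t])\bigr).
\]
Starting from $z_0=z$, we define $z_n\in R$ so that $z_n$ is constant on $N_n$, $z_n(\alpha)\le s$ and $G(z_n)=G(z)$. Given $z_n$, the set
\[
\Delta_n=\{\delta\in\D:\ \delta\le s-z_n(\alpha),\ G(z_n+\delta\one_{N_n})=G(z)\}
\]
contains $0$. Choose $\delta_n\in\Delta_n$ with $2\delta_n\ge\sup\Delta_n$ and let $z_{n+1}=z_n+\delta_n\one_{N_n}$.

Since $\sum_n\delta_n\le s-z(\alpha)$, the functions $z_n$ converge uniformly to some $z_\infty$. At each point other than $\alpha$ their values are eventually constant, so $z_\infty$ is $\D$-valued on $C\setminus\{\alpha\}$. Put
\[
\varepsilon_n=\min\{2\delta_n+2^{-n},\ s-z_n(\alpha)\},\qquad y_n=z_n+\varepsilon_n\one_{N_n}\in R.
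\]
The functions $y_n$ also converge uniformly to $z_\infty$. Thus, for $c\in\{s,t\}$, the sequence
\[
z_0[\alpha,c],\ y_0[\alpha,c],\ z_1[\alpha,c],\ y_1[\alpha,c],\ \ldots
\]
is admissible. By Lemma~\ref{lem:adm}, $G(y_n)=G(z)$ for some $n$. For this $n$ we have $\varepsilon_n\in\Delta_n$, so $\varepsilon_n\le2\delta_n$. This forces $\varepsilon_n=s-z_n(\alpha)$, and $z'=y_n$ has the required properties.
\end{proof}

We can now prove the zero-one law.

\begin{Pro}\label{pro:law}
If $F$ is tame, then $F(e_\alpha)=F(0)$ for all but countably many $\alpha\in P$.
\end{Pro}

\begin{proof}
Let $z\in R$, $s,t\in\D$, and let $N\subset C$ be clopen. A \textit{witness} for $(z,s,t,N)$ is a point $\alpha\in P\cap N$ with
\[
z(\alpha)=s\quad\text{and}\quad F(z[\alpha,s])\ne F(z[\alpha,t]).
\]
Call the quadruple \textit{critical} if it has uncountably many witnesses. Suppose that the assertion fails, that is, $(0,0,1,C)$ is critical.

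Let $(z,s,t,N)$ be critical, and let $N'\subset N$ be a clopen set containing uncountably many of its witnesses. We claim that there is a critical quadruple $(z',s',t',N')$ with
\begin{equation}\label{eq:halve}
|s'-t'|=\tfrac12|s-t|,\qquad |z'-z|\le\tfrac12|s-t|,\qquad z'=z\text{ outside }N'.
\end{equation}
Put $c=(s+t)/2$ and let $\alpha\in N'$ be a witness. If $F(z[\alpha,s])\ne F(z[\alpha,c])$, then $\alpha$ is a witness for $(z,s,c,N')$. Otherwise $F(z[\alpha,c])\ne F(z[\alpha,t])$. Then Lemma~\ref{lem:move}, applied to $c$, $t$ and $N'$, gives $z'$ such that $\alpha$ is a witness for $(z',c,t,N')$. In both cases \eqref{eq:halve} holds. There are only countably many quadruples, so one of them occurs for uncountably many $\alpha$. This proves the claim.

The witnesses of a critical quadruple have at least two condensation points. Hence there are two disjoint choices of $N'$, of arbitrarily small diameter. Repeating the claim, we get a binary tree of critical quadruples whose last entries form a Cantor scheme with diameters tending to $0$. The resulting copy of $C$ contains a point $\xi\notin P$. Let $(z_n,s_n,t_n,N_n)_{n\in\N}$ be the branch with $\bigcap_nN_n=\{\xi\}$, and let $\alpha_n$ be a witness for its $n$th term.

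By \eqref{eq:halve}, $|s_n-t_n|=2^{-n}$ and the functions $z_n$ converge uniformly. Their values are eventually constant at each point other than $\xi$, and so at each point of $P$. Therefore the sequence
\[
z_0[\alpha_0,s_0],\ z_0[\alpha_0,t_0],\ z_1[\alpha_1,s_1],\ z_1[\alpha_1,t_1],\ \ldots
\]
is admissible. Since $F$ is not eventually constant along it, this contradicts Lemma~\ref{lem:adm}.
\end{proof}

\section{Blocks and threads}

Put $K=\kappa\times\kappa$. The elements of $K$ are called \textit{cells}. A \textit{line} is a column $\{a\}\times\kappa$ or a row $\kappa\times\{b\}$, so each cell lies on exactly two lines.

A \textit{block} is a set $A$ of the form $\{a\}\times B$ or $B\times\{b\}$, where $B\subset\kappa$ has order type $\omega_1$. Its \textit{height} is $\sup B$, and its \textit{axis} is the line containing it. For $p\in A$ let $p^\perp$ be the line through $p$ other than the axis of $A$, and put $A^\perp=\{p^\perp:\ p\in A\}$. We note that
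\begin{equation}\label{eq:ad}
A^\perp\cap(A')^\perp\text{ is countable if $A$ and $A'$ have different heights.}
\end{equation}
Indeed, the intersection is empty if one axis is a row and the other is a column. Otherwise it is indexed by $B\cap B'$. If, say, $\sup B'<\sup B$, then $B\cap B'$ lies in a proper initial segment of $B$.

For every block $A$ fix a bijection $\iota_A\colon P\to A$.

\begin{Def}
A \textit{letter} is a cell or a pair $(A,u)$, where $A$ is a block and $u\in\bar E$. We identify $(A,e_\alpha)$ with the cell $\iota_A(\alpha)$. The set of all letters is denoted by $\Sigma$.

The \textit{profile} of a letter $v$ is the following function $\hat v$ from the set of lines to $\D$. If $v=(A,u)$, then $\hat v$ is equal to $1$ at the axis of $A$, to $u(\alpha)$ at $\iota_A(\alpha)^\perp$ for $\alpha\in P$, and to $0$ elsewhere. If $v$ is a cell, then $\hat v$ is equal to $1$ at the two lines through $v$, and to $0$ elsewhere.
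\end{Def}

The two rules agree under the identification. A letter which is not a cell has a unique block. Since $\kappa^{\aleph_1}=\kappa$, there are $\kappa$ blocks and $\kappa$ letters.

Choose pairwise disjoint stationary sets $W(\sigma,a)\subset W$, where $\sigma$ runs over the finite words over $\Sigma$ and $a$ runs over $\kappa\cup\{*\}$. A \textit{$\sigma$-block} is a block of one of the forms
\[
\{a\}\times B\ \text{ with }\sup B\in W(\sigma,a),\qquad
B\times\{b\}\ \text{ with }\sup B=b\in W(\sigma,*).
\]
It follows that
\begin{equation}\label{eq:height}
\text{the height of a $\sigma$-block determines both $\sigma$ and the axis.}
\end{equation}
Let
\[
V(\sigma)=K\cup\{(A,u):\ A\text{ is a $\sigma$-block},\ u\in E\}.
\]
A finite or infinite word $x$ is \textit{regular} if each of its letters $x_k$ belongs to $V(x|k)$. Appending cells to a finite regular word gives a regular word.

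\begin{Def}
A \textit{thread} $\theta$ consists of a finite regular word $\sigma_\theta$, a $\sigma_\theta$-block $A$ and a fast family $(u_n)_{n\in\bar\N}$. We write $\theta_n$ for the letter $(A,u_n)$.
\end{Def}

The letters $\theta_n$ $(n\in\bar\N)$ are pairwise distinct. There are $\kappa$ threads, so we can fix a function $\ell$ from $\kappa$ onto the set of threads all of whose fibres are unbounded. The \textit{label} of the column $\{a\}\times\kappa$ is $\ell(a)$, and that of the row $\kappa\times\{b\}$ is $\ell(b)$. Put
\[
K_\theta=\ell^{-1}(\theta)\times\ell^{-1}(\theta).
\]
The sets $K_\theta$ are pairwise disjoint, and both lines through a cell of $K_\theta$ have label $\theta$.

\begin{Def}
The set $X\subset\Sigma^\omega$ consists of all infinite regular words and all words $\sigma_\theta\theta_\infty t$, where $\theta$ is a thread and $t\in K_\theta^\omega$.
\end{Def}

If $x\in X$ and $x_k$ is not a cell, then the block of $x_k$ is an $(x|k)$-block. The set $X$ is closed in $\Sigma^\omega$. Indeed, suppose that $x$ lies in the closure of $X$ and that $i$ is the least index with $x_i\notin V(x|i)$. For $k\ge i+2$, any member of $X$ beginning with $x|k$ has the form $\sigma_\theta\theta_\infty t$ with $\sigma_\theta=x|i$, and $\theta$ is determined by the condition $x_{i+1}\in K_\theta$. So $x$ has this form too.

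Call a set $T\subset K$ \textit{large} if, for every sufficiently large $a<\kappa$, the set $\{b:\ (a,b)\notin T\}$ is bounded in $\kappa$. Countable intersections of large sets are large. A large set meets $Y\times Y$ for every unbounded $Y\subset\kappa$.

\begin{Lem}\label{lem:large}
Let $\sigma$ be a finite word and $f\colon K\to\{0,1\}$. If on each $\sigma$-block $f$ is constant outside a countable set, then $f$ is constant on a large set.
\end{Lem}

\begin{proof}
We start with an observation. Suppose that $g\colon\kappa\to\{0,1\}$ is not eventually constant. The limit ordinals $\mu<\kappa$ in which both fibres of $g$ are cofinal form a closed unbounded set $C_g$. Every $\mu\in C_g\cap W$ has a cofinal subset $B$ of order type $\omega_1$ on which $g$ takes each value uncountably often.

Fix $a<\kappa$. If $f(a,\cdot)$ were not eventually constant, the observation, used with some $\mu\in W(\sigma,a)$, would give a $\sigma$-block $\{a\}\times B$ violating the hypothesis. So there are $g(a)\in\{0,1\}$ and $\beta(a)<\kappa$ such that $f(a,b)=g(a)$ for all $b\ge\beta(a)$.

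It remains to show that this function $g$ is eventually constant. If it is not, choose $\mu\in C_g\cap W(\sigma,*)$ such that $\beta(a)<\mu$ for all $a<\mu$, and take $B\subset\mu$ as in the observation. Then $f(a,\mu)=g(a)$ for $a\in B$, so the $\sigma$-block $B\times\{\mu\}$ violates the hypothesis.
\end{proof}

\section{The metric}

We compare finite words first, then letters, and then combine the two comparisons.

Let $\theta$ be a thread. Two words of length $k$ are \textit{$\theta$-related} if, in some order, they are
\begin{equation}\label{eq:related}
\sigma_\theta\theta_mr\quad\text{and}\quad\sigma_\theta\theta_nr,
\end{equation}
where $m<n\le\infty$ and $r$ is a finite, possibly empty, word over $K_\theta$. Such words differ in exactly one place. If $r$ is nonempty, they determine $\theta$. For $\sigma,\tau\in\Sigma^k$ put
\[
\rho_\theta(\sigma,\tau)=
\begin{cases}
0&\text{if }\sigma=\tau,\\
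\min\{1,2^{k-m}\}&\text{if $\sigma$ and $\tau$ are the words \eqref{eq:related}},\\
1&\text{otherwise.}
\end{cases}
\]
The sets $\{\sigma_\theta\theta_nr:\ n\in\bar\N\}$ are disjoint for different $r$, and $\rho_\theta$ is an ultrametric on each of them. Hence it is an ultrametric on $\Sigma^k$. For a line $M$ with label $\theta$ we write $\rho_M=\rho_\theta$.

For each unordered pair $\{A,A'\}$ of blocks of different heights, use \eqref{eq:ad} to fix a finite or infinite list $M_0,M_1,\ldots$ of the members of $A^\perp\cap(A')^\perp$, without repetitions. Given a function $h$ from the set of lines to $\D$, define $h^{A,A'}$ by
\[
h^{A,A'}(M_j)=\max_{i\le j}h(M_i)-\max_{i<j}h(M_i),
\]
where an empty maximum is $0$, and by $h^{A,A'}=h$ at all other lines. This function is again $\D$-valued, and the following properties are immediate.
\begin{enumerate}[\upshape(H1)]
\item $\sum_jh^{A,A'}(M_j)\le1$.
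\item The operation $h\mapsto h^{A,A'}$ is $2$-Lipschitz in the supremum norm.
\item If $h(M_j)\ne0$ for at most one $j$, then $h^{A,A'}=h$.
\end{enumerate}

The \textit{overlap} $h_{v,w}$ of two letters is defined as follows. If neither $v$ nor $w$ is a cell and their blocks $A,A'$ have different heights, then
\begin{equation}\label{eq:overlap}
h_{v,w}=\bigl(\min\{\hat v,\hat w\}\bigr)^{A,A'}.
\end{equation}
In all other cases $h_{v,w}=\min\{\hat v,\hat w\}$. The profile of a cell of $A$ is nonzero at only one member of $A^\perp$. Hence, by (H3), formula \eqref{eq:overlap} holds whenever $v=(A,u)$, $w=(A',u')$ and the heights of $A$ and $A'$ differ, \textit{even if $v$ or $w$ is a cell}.

\begin{Def}
For $x,y\in X$ and $k\in\N$ let
\begin{equation}\label{eq:q}
q_k(x,y)=\inf_M\ \max\{1-h_{x_k,y_k}(M),\ \rho_M(x|k,y|k)\},
\end{equation}
where $M$ runs over all lines, and let
\[
d(x,y)=\sum_{k=0}^\infty\Bigl(\frac34\Bigr)^kq_k(x,y).
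\]
\end{Def}

The function $q_k$ is symmetric, takes values in $[0,1]$, and depends only on the first $k+1$ letters of its arguments. Every profile takes the value $1$, so $q_k(x,x)=0$. Consequently,
\begin{equation}\label{eq:cone}
x|k=y|k\ \Longrightarrow\ d(x,y)\le4(3/4)^k.
\end{equation}

\begin{Lem}\label{lem:attain}
The infimum in \eqref{eq:q} is attained. In particular, $q_k(x,y)\in\D$.
\end{Lem}

\begin{proof}
Put $h=h_{x_k,y_k}$. Suppose first that neither letter is a cell and that their blocks have the same height. By \eqref{eq:height}, $x|k=y|k$ and the blocks have a common axis. The term of \eqref{eq:q} given by this axis is $0$.

In the remaining cases the set $\{M:\ h(M)\ge\varepsilon\}$ is finite for each $\varepsilon>0$. This is clear if one of the letters is a cell. If they have blocks $A,A'$ of different heights, it follows from (H1), because $h$ vanishes outside $A^\perp\cap(A')^\perp$ and the two axes. Therefore only finitely many lines give a term not exceeding $1-\varepsilon$. So an infimum less than $1$ is attained. An infimum equal to $1$ is attained at every line.
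\end{proof}

\begin{Lem}\label{lem:lip}
Let $x,y\in X$, and suppose that $x|k$ and $y|k$ are the words \eqref{eq:related}. Then
\[
|q_j(x,z)-q_j(y,z)|\le2^{j-m}\qquad(j<k,\ z\in X).
\]
\end{Lem}

\begin{proof}
Let $i$ be the length of $\sigma_\theta$, and let $A$ and $(u_l)_{l\in\bar\N}$ be the block and the fast family of $\theta$. For $j<i$ the left-hand side is $0$.

Let $j=i$. Then $x|j=y|j$, so it is enough to compare the overlaps of $\theta_m$ and $\theta_n$ with $z_j$. The profiles of $\theta_m$ and $\theta_n$ differ by at most $\|u_m-u_n\|\le2^{-m-1}$. If $z_j$ is a cell, or has a block of the same height as $A$, both overlaps are minima of profiles. Otherwise both are given by \eqref{eq:overlap}, with the same pair of blocks. In either case, using (H2) in the second, the overlaps differ by at most $2^{-m}\le2^{j-m}$.

Let $i<j<k$. Then $x_j=y_j$ is a cell $p\in K_\theta$, so the two overlaps coincide. A line which misses $p$ contributes the term $1$ to both infima. The two lines through $p$ have label $\theta$, and
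\[
|\rho_\theta(x|j,z|j)-\rho_\theta(y|j,z|j)|\le\rho_\theta(x|j,y|j)\le2^{j-m}.\qedhere
\]
\end{proof}

\begin{Pro}\label{pro:metric}
The function $d$ is a metric on $X$, and its values are dyadic rationals in $[0,4]$. If $x_0$ and $y_0$ are cells which lie on no common line, then $d(x,y)=4$.
\end{Pro}

\begin{proof}
If $q_k(x,y)<1$, then $\rho_\theta(x|k,y|k)<1$ for some $\theta$. So $x|k$ and $y|k$ either are equal or are the words \eqref{eq:related} with $m>k$. Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:control}
q_k(x,y)<1\ \Longrightarrow\ |q_j(x,z)-q_j(y,z)|\le2^{j-k}\quad(j<k,\ z\in X).
\end{equation}
Taking $z=y$, we see that $\{k:\ q_k(x,y)<1\}$ is an initial segment of $\N$. If $x_0$ and $y_0$ are cells on no common line, then $q_0(x,y)=1$. The segment is then empty, and $d(x,y)=4$.

Let $x\ne y$, and let $i$ be the first place where they differ. If $k\ge i+2$ and $q_k(x,y)<1$, then the thread $\theta$ above is determined by $x_{i+1}$, and the finite index $m$ is determined by $\theta$, $x_i$ and $y_i$. Since $m>k$, the initial segment is finite. Denote its length by $\nu(x,y)$. With $\nu=\nu(x,y)$ we have
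\begin{equation}\label{eq:finite}
d(x,y)=\sum_{k<\nu}\Bigl(\frac34\Bigr)^kq_k(x,y)+4\Bigl(\frac34\Bigr)^\nu.
\end{equation}
By Lemma~\ref{lem:attain}, this is a positive dyadic rational.

It remains to prove that $d(x,z)\le d(x,y)+d(y,z)$ when $x\ne y$ and $y\ne z$. Interchanging $x$ and $z$ if necessary, assume that $\nu=\nu(x,y)\ge\nu(y,z)$. For $j\ge\nu$ we have $q_j(x,z)\le1=q_j(y,z)$. For $j<\nu$ we have
\[
q_j(x,z)-q_j(y,z)\le2^{j-\nu+1}.
\]
This is trivial for $j=\nu-1$, and for smaller $j$ it is \eqref{eq:control} with $k=\nu-1$. Summing and using \eqref{eq:finite}, we obtain
\[
d(x,z)-d(y,z)\le2^{1-\nu}\sum_{j<\nu}\Bigl(\frac32\Bigr)^j\le4\Bigl(\frac34\Bigr)^\nu\le d(x,y).\qedhere
\]
\end{proof}

From now on $X$ carries the metric $d$. We say that a sequence $(x^n)$ in $X$ \textit{follows} a thread $\theta$ with \textit{tail} $t\in K_\theta^\omega$ if there are $l_n\in\bar\N$ tending to $\infty$ such that, for each $k$, almost all $x^n$ begin with $\sigma_\theta\theta_{l_n}(t|k)$.

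\begin{Pro}\label{pro:complete}
\begin{enumerate}[\upshape(A)]
\item A sequence in $X$ which converges coordinatewise converges in $(X,d)$ to the same limit.
\item A sequence which follows $\theta$ with tail $t$ converges to $\sigma_\theta\theta_\infty t$.
\item Every Cauchy sequence converges coordinatewise or follows a thread.
\end{enumerate}
In particular, $(X,d)$ is complete.
\end{Pro}

\begin{proof}
Point (A) follows from \eqref{eq:cone}, since $X$ is closed in $\Sigma^\omega$. For (B), put $y=\sigma_\theta\theta_\infty t$. For each $j$ and almost all $n$, Lemma~\ref{lem:lip} with $z=y$ gives $q_j(x^n,y)\le2^{j-l_n}$ if $l_n$ is finite, while $q_j(x^n,y)=0$ if $l_n=\infty$. Hence $d(x^n,y)\to0$.

We turn to (C). Let $(x^n)$ be a Cauchy sequence which does not converge coordinatewise, and let $i$ be the least index such that $(x^n_i)_n$ is not eventually constant. Fix $k\ge i+2$. Since $q_k\le(4/3)^kd$, from some index on any two of the words $x^n|k$ are equal or are related by some thread. Two of these words have different $i$th letters. They are of the form \eqref{eq:related}, where $\sigma_\theta$ has length $i$ and $r$ is nonempty. Each of the others differs from one of these two in the $i$th place. It therefore has the same $r$, and is related to that word by the same thread. Thus
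\[
x^n|k=\sigma_\theta\theta_{l_n}r\quad\text{for almost all }n.
\]
The thread $\theta$ is determined by the eventual value of $x^n_{i+1}$, and $l_n$ is then determined by $x^n_i$. So they do not depend on $k$. The words $r$ obtained for different $k$ are initial segments of a single $t\in K_\theta^\omega$.

Suppose that some $l\in\N$ equals $l_n$ for infinitely many $n$. As $(l_n)$ is not eventually constant, there are arbitrarily large $n,n'$ with $l_n=l\ne l_{n'}$. For such $n,n'$ and every line $M$,
\[
\rho_M\bigl(x^n|(i+2),\,x^{n'}|(i+2)\bigr)\ge2^{-l}.
\]
Hence $q_{i+2}(x^n,x^{n'})\ge2^{-l}$, which is impossible for a Cauchy sequence. So $l_n\to\infty$, and $(x^n)$ follows $\theta$.
\end{proof}

\section{Full sets and dimension}

All words over $K$ are regular, so $K^\omega\subset X$.

\begin{Def}
A set $T\subset K^\omega$ is \textit{full} if one can assign a large set $T_r\subset K$ to each finite word $r$ over $K$ in such a way that
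\[
T\supset\{t\in K^\omega:\ t_k\in T_{t|k}\text{ for all }k\}.
\]
\end{Def}

The properties of large sets give the following.
\begin{enumerate}[\upshape(F1)]
\item A countable intersection of full sets is full.
\item A full set meets $(Y\times Y)^\omega$ for every unbounded $Y\subset\kappa$. In particular, it meets $K_\theta^\omega$ for every thread $\theta$.
\item If $T\subset K$ is large and $T^p$ is full for each $p\in T$, then the set $\{pt:\ p\in T,\ t\in T^p\}$ is full.
\end{enumerate}

\begin{Pro}\label{pro:full}
Every continuous function $\chi\colon X\to\{0,1\}$ is constant on a full set.
\end{Pro}

\begin{proof}
Call a finite regular word $\sigma$ \textit{settled} if $t\mapsto\chi(\sigma t)$ is constant on some full set $T^\sigma$. By (F1) and (F2), the constant does not depend on the choice of this set. We denote it by $c(\sigma)$. We have to show that the empty word is settled.

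We claim that $\sigma$ is settled if $\sigma v$ is settled for every $v\in V(\sigma)$. Let $A$ be a $\sigma$-block, and define $F\colon E\to\{0,1\}$ by
\[
F(u)=c\bigl(\sigma\,(A,u)\bigr).
\]
Let $(u_n)_{n\in\bar\N}$ be a fast family, and let $\theta$ be the thread formed by $\sigma$, $A$ and this family. By (F1) and (F2), there is $t\in K_\theta^\omega$ which belongs to $T^{\sigma\theta_n}$ for all $n\in\N$, and also to $T^{\sigma\theta_\infty}$ if $u_\infty\in E$. By Proposition~\ref{pro:complete}(B), $\sigma\theta_nt\to\sigma\theta_\infty t$. Hence
\[
F(u_n)=\chi(\sigma\theta_nt)=\chi(\sigma\theta_\infty t)\quad\text{for almost all }n,
\]
and the last value is $F(u_\infty)$ if $u_\infty\in E$. So $F$ is tame.

By Proposition~\ref{pro:law}, the function $p\mapsto c(\sigma p)$ is constant on $A$ outside a countable set. As $A$ was an arbitrary $\sigma$-block, Lemma~\ref{lem:large} shows that this function is constant on a large subset of $K$. The claim now follows from (F3).

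Suppose that the empty word is not settled. Applying the claim repeatedly, we find an infinite regular word $x$ such that no $x|k$ is settled. But $\chi$ is constant near $x$. By \eqref{eq:cone}, for large $k$ it is constant on the set of all members of $X$ beginning with $x|k$. Then $x|k$ is settled, a contradiction.
\end{proof}

We arrive at the main result.

\begin{Thm}\label{thm:main}
For every regular cardinal $\kappa$ with $\kappa^{\aleph_1}=\kappa$ there is a complete metric space $(X,d)$ of weight $\kappa$ such that all values of $d$ are dyadic rationals and
\[
\ind X=0,\qquad\dim X=\Ind X=1.
\]
In particular, $X$ is not ultrametrizable.
\end{Thm}

\begin{proof}
The space constructed above is complete and has dyadic distances, by Propositions~\ref{pro:metric} and~\ref{pro:complete}. Its balls of irrational radius are clopen, so $\ind X=0$. By \eqref{eq:cone}, it is a continuous image of a subspace of $\Sigma^\omega$, so it has a dense subset of cardinality at most $\kappa$. The constant words with letters $(a,a)$, $a<\kappa$, are at mutual distance $4$. Hence the weight of $X$ is $\kappa$.

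Split $\kappa$ into two unbounded sets $Y_0,Y_1$, and put $Z_j=(Y_j\times Y_j)^\omega$. By Proposition~\ref{pro:metric}, the distance between $Z_0$ and $Z_1$ is $4$, so their closures are disjoint. By (F2), every full set meets both $Z_0$ and $Z_1$. Proposition~\ref{pro:full} now shows that no clopen set contains $Z_0$ and misses $Z_1$. Thus $\dim X\ge1$, by (D2).

For the opposite inequality, let $H_i$ be the set of all words $\sigma_\theta\theta_\infty t$ such that $\sigma_\theta$ has length $i$ and $t\in K_\theta^\omega$. The letter in place $i+1$ determines $\theta$, so $H_i$ is closed in $\Sigma^\omega$. Suppose that a sequence $(x^n)$ in $H_i$ follows a thread $\theta$. Almost all $x^n$ have a letter from $K_\theta$ in some place after the $i$th, so they begin with $\sigma_\theta\theta_\infty$. The sequence therefore converges coordinatewise. By Proposition~\ref{pro:complete}, $H_i$ is closed in $X$ and its topology is the one inherited from $\Sigma^\omega$. By (D2) and (D3), the set $H=\bigcup_iH_i$ has dimension at most $0$.

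A sequence which converges to a point of $X\setminus H$ follows no thread, so it converges coordinatewise. Thus $X\setminus H$ also has the topology inherited from $\Sigma^\omega$, and $\dim(X\setminus H)\le0$. Now (D4) gives $\dim X\le1$.
\end{proof}

\section{Groups and ranges of metrics}

To pass to groups we use the embedding of Arens and Eells \cite{ae}. We take it in Michael's form \cite{michael}, with the normalization for bounded metrics used in \cite[Section~6]{niemiec}. The only additional point is that the norm is rational on rational combinations.

\begin{Pro}\label{pro:span}
Let $(Y,d)$ be a nonempty metric space with distances in $\Q\cap[0,4]$. The vector space $G$ over $\Q$ with basis $Y$ has a norm with rational values such that $\|x-y\|=d(x,y)$ for $x,y\in Y$. In particular, $G$ is a metric abelian group with $\ind G=0$.
\end{Pro}

\begin{proof}
For distinct $y_1,\ldots,y_n\in Y$ and $c_1,\ldots,c_n\in\Q$ put
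\[
\Bigl\|\sum_ic_iy_i\Bigr\|=\sup\Bigl\{\sum_ic_if(y_i):\ f\colon Y\to[-2,2]\text{ is $1$-Lipschitz}\Bigr\}.
\]
This is a seminorm. A $1$-Lipschitz function from a subset of $Y$ to $[-2,2]$ extends to such a function on $Y$. So the supremum is the maximum of $\sum_ic_if_i$ over the polytope
\[
\{f\in[-2,2]^n:\ |f_i-f_j|\le d(y_i,y_j)\text{ for all }i,j\}.
\]
The polytope is given by rational inequalities, so its vertices are rational, and so is the maximum. For small $\delta>0$ the polytope contains $(\delta\operatorname{sgn}c_i)_i$, which shows that the seminorm is a norm. Clearly $\|x-y\|\le d(x,y)$, and the function $f=d(\cdot,y)-2$ gives equality. Finally, all balls of irrational radius in $G$ are clopen.
\end{proof}

The bound on the distances is no topological restriction, since $d$ may be replaced by $\min\{d,4\}$.

\begin{Thm}\label{thm:group}
There is a complete metric space $X$ with $\dim X=1$ which is isometric to a closed subset of a metric abelian group $G$ with $\ind G=0$. The group can be taken to be a normed space over $\Q$ in which every vector has rational norm, and $\dim G\ge1$.
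\end{Thm}

\begin{proof}
Apply Proposition~\ref{pro:span} to the space $X$ constructed above. It is closed in $G$ because it is complete, and $\dim G\ge1$ by (D1).
\end{proof}

This answers \cite[Problem~3]{sip} in the negative. Next we determine which sets of distances force dimension zero. The implication (iii)$\Rightarrow$(i) below is Broughan's theorem (see the introduction of \cite{br2}); we include its short proof.

\begin{Thm}\label{thm:range}
For a set $S\subset[0,\infty)$ containing $0$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item every metric space with distances in $S$ is ultrametrizable;
\item every complete metric space with distances in $S$ is ultrametrizable;
\item the closure of $S$ contains no interval $[0,\varepsilon]$ with $\varepsilon>0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (iii), and let $Y$ have distances in $S$. There are arbitrarily small $r>0$ such that $S$ misses $(r,r+\delta)$ for some $\delta>0$. Call two points of $Y$ equivalent if they are joined by a finite chain with steps shorter than $\delta$. The equivalence classes are open. By induction on the length of a chain, they have diameter at most $r$. So $Y$ has a $\sigma$-discrete clopen base, and (D2) gives (i). Clearly (i) implies (ii).

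Suppose that (iii) fails, say the closure of $S$ contains $[0,2\varepsilon]$. Let $J$ be the set of dyadic rationals in $[0,4]$. We construct an increasing concave function $\varphi\colon J\to S$ such that
\[
\varphi(0)=0,\qquad0<\varphi(t)<\varepsilon\sqrt t\quad\text{for }t>0.
\]
Choose $\varphi(4)\in S\cap(0,2\varepsilon)$, and treat the points of $J\setminus\{0,4\}$ one at a time. At each stage we require that the piecewise linear interpolant of the values already chosen have positive and strictly decreasing slopes. At a new point $t$ the interpolant is less than $\varepsilon\sqrt t$. So all values in some open interval just above it preserve the requirements, and we take $\varphi(t)\in S$ from this interval.

The function $\varphi$ is increasing and $\varphi(t)/t$ is nonincreasing. Hence $\varphi(c)\le\varphi(a)+\varphi(b)$ whenever $a,b,c\in J$ and $c\le a+b$. So $\varphi\circ d$ is a metric on $X$ with values in $S$. Since
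\[
\tfrac14\varphi(4)\,d\le\varphi\circ d\le\varepsilon\sqrt d,
\]
this metric is complete and induces the topology of $X$. By Theorem~\ref{thm:main}, (ii) fails.
\end{proof}

The group of Theorem~\ref{thm:group} is not complete, so our construction does not decide whether $\ind$ and $\dim$ can differ for a complete metric group \cite[Problem~2]{sip}. Also, the use of stationary sets of ordinals of cofinality $\omega_1$ confines it to weights at least $\aleph_2$. This suggests the following question.

\textit{Is every metric space of weight $\aleph_1$ with rational distances ultrametrizable?}

\begin{thebibliography}{99}

\bibitem{ae} R. Arens and J. Eells, \textit{On embedding uniform and topological spaces}, Pacific J. Math. \textbf{6} (1956), 397--403.

\bibitem{br1} K.A. Broughan, \textit{A metric characterizing \v{C}ech dimension zero}, Proc. Amer. Math. Soc. \textbf{39} (1973), 437--440.

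\bibitem{br2} K.A. Broughan, \textit{Topologies induced by metrics with disconnected range}, Bull. Austral. Math. Soc. \textbf{25} (1982), 133--142.

\bibitem{eng} R. Engelking, \textit{Dimension Theory}, PWN, Warszawa, 1978.

\bibitem{erdos} P. Erd\H{o}s, \textit{The dimension of the rational points in Hilbert space}, Ann. of Math. \textbf{41} (1940), 734--736.

\bibitem{groot} J. de Groot, \textit{Non-archimedean metrics in topology}, Proc. Amer. Math. Soc. \textbf{7} (1956), 948--953.

\bibitem{ishiki} Y. Ishiki, \textit{On comeager sets of metrics whose ranges are disconnected}, arXiv:2207.12765.

\bibitem{jech} T. Jech, \textit{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{kul1} J. Kulesza, \textit{Metrizable spaces where the inductive dimensions disagree}, Trans. Amer. Math. Soc. \textbf{318} (1990), 763--781.

\bibitem{kul2} J. Kulesza, \textit{An example in the dimension theory of metrizable spaces}, Topology Appl. \textbf{35} (1990), 109--120.

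\bibitem{michael} E. Michael, \textit{A short proof of the Arens--Eells embedding theorem}, Proc. Amer. Math. Soc. \textbf{15} (1964), 415--416.

\bibitem{mrowka} S. Mr\'owka, \textit{Small inductive dimension of completions of metric spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1545--1554.

\bibitem{niemiec} P. Niemiec, \textit{Normal systems over ANR's, rigid embeddings and nonseparable absorbing sets}, arXiv preprint, 2011.

\bibitem{roy} P. Roy, \textit{Nonequality of dimensions for metric spaces}, Trans. Amer. Math. Soc. \textbf{134} (1968), 117--132.

\bibitem{sip} O.V. Sipacheva, \textit{Nonequality of dimensions for metric groups}, arXiv:math/0606146.

\end{thebibliography}

\end{document}
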